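\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sper}{\operatorname{Sper}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ar}{\longrightarrow}
\newenvironment{proof}{\noindent{\em Proof.} }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Vassiliev invariants and algebraically constructible functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be a real algebraic set. A polynomial mapping $g:\R^2\times\Lambda\ar\R^3$ defines a family of closed curves $g_\lambda|S^1$. We find all integer valued knot invariants which are algebraically constructible in every such family. They are described by explicit congruences, with one factor $2$ for each double point of a singular knot and for each edge of a Jacobi diagram. For irreducible $\Lambda$ we also find all functions from $\Lambda$ to the set of knot types which come generically from a polynomial mapping. The only obstructions are Vassiliev invariants modulo powers of $2$. There is none if $\dim\Lambda\leq3$, and the Arf invariant is the only one if $\dim\Lambda=4$.
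\end{abstract}

{\small\noindent
{\bf Keywords:} algebraically constructible functions, Vassiliev invariants, real algebraic families of knots, pure braids.

\noindent
{\bf Mathematics Subject Classification (2020):} 14P25, 57K16, 11E81}

\section{Introduction}

An integer valued function on a real algebraic set $\Lambda$ is called {\em algebraically constructible} if it is the Euler characteristic of the fibres of a proper regular map to $\Lambda$. The notion is due to McCrory and Parusi\'nski \cite{MP}, who derived from it restrictions on the topology of real algebraic sets. Parusi\'nski and Szafraniec \cite{PS} identified these functions with the finite sums of signs of polynomials.

Some invariants of mappings are known to be algebraically constructible in polynomial families. One is the local topological degree \cite{PS}. Another, by a theorem of Karolkiewicz, Nowel and Szafraniec \cite{KNS}, is the Whitney number of an immersion of a small sphere $S^n$ in $\R^{2n}$, for $n$ even. In the same direction, Agostini and Kummer \cite{AK} expressed Viro's writhe of a real algebraic space curve \cite{Viro} as the signature of a quadratic form. Each of these numbers is, up to a factor, the degree of a single mapping.

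These results raise two general questions. Which topological invariants are algebraically constructible? And what are all the restrictions on the topological types of the members of an algebraic family? We answer both for knots.

\medskip

Let $\K$ be the set of types of oriented knots in $\R^3$. For a polynomial mapping $g:\R^2\times\Lambda\ar\R^3$, let $U(g)$ be the set of those $\lambda$ for which $g_\lambda=g(\cdot,\lambda)$ embeds the unit circle, and let $[g_\lambda]\in\K$ be the type of this embedding. We call an invariant $v:\K\ar\Z$ {\em algebraically constructible} if, for all $\Lambda$ and $g$, the function
$$U(g)\ni\lambda\mapsto v([g_\lambda])\in\Z$$
extends to an algebraically constructible function on $\Lambda$.

In Section~\ref{sec:knots} we attach to a Jacobi diagram $X$, written as a product of commutators, an explicit integer combination $J(X)$ of knots. We shall show (Theorem~\ref{invariants}) that $v$ is algebraically constructible if and only if
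\begin{itemize}
\item[(i)] $2^m$ divides the value of $v$ on each singular knot with $m$ double points,
\item[(ii)] $2^e$ divides $v(J(X))$ for each diagram $X$ with $e$ edges.
\end{itemize}
Thus, if $v$ is an integer valued Vassiliev invariant of unoriented knots of order $m\geq2$, then $8^{m-1}v$ is a sum of signs of polynomials in every family. The factor $8^{m-1}$ is the best possible for each $m$. On the other hand, no non-zero multiple of the signature or of the genus has this property.

These conditions define a filtration $F_0\supset F_1\supset\cdots$ of the free abelian group $\Z\K$. Let $\Lambda$ be irreducible. We shall show (Theorem~\ref{families}) that a function $\kappa:\Lambda\ar\K$ is generically equal to $[g_\lambda]$ for some polynomial mapping $g$ if and only if it is generically a finite sum of functions
$$c\cdot{\bf 1}_{\{f_1>0,\ldots,f_k>0\}},\qquad c\in F_k,\quad k\geq 0,$$
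where the $f_i$ are polynomials. In each dimension this condition involves only finitely many Vassiliev invariants, taken modulo a power of $2$. For example, eight knots may be prescribed at will on the octants of $\R^3$. Sixteen knots may be prescribed on the orthants of $\R^4$ exactly when an even number of them have Arf invariant $1$.

\medskip

The proof of necessity follows Vassiliev's method of crossing the discriminant \cite{Va}. We carry it out over the function field of $\Lambda$, and add up the crossings by the transfer of quadratic forms. Counting inequalities as we do goes back to the Heaviside filtration of Varchenko and Gelfand \cite{VG}. The proof of sufficiency rests on the work of Gusarov \cite{Gu}, Stanford \cite{St1}, \cite{St2}, and Mostovoy and Stanford \cite{MS} on knots with equal invariants of low order. For the basic facts on Vassiliev invariants see \cite{CDM}.

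\section{Preliminaries}\label{sec:prelim}

All fields below are finitely generated extensions of $\R$. Let $\Sper L$ be the compact space of orderings of $L$, and $L_\alpha$ the real closure at $\alpha\in\Sper L$. For $f_1,\ldots,f_k\in L^*$, denote by $H(f_1,\ldots,f_k)$ the characteristic function of the {\em basic set} $\{f_1>0,\ldots,f_k>0\}\subset\Sper L$. For $k=0$ it equals $1$. A locally constant function on $\Sper L$ depends on the signs of finitely many elements, so it is constant on the parts of a finite partition into basic sets.

Let $L$ be the function field of an irreducible algebraic set $\Lambda$. A semialgebraic condition on elements of $L$ holds in every $L_\alpha$ if and only if it holds {\em generically} on $\Lambda$, that is, outside a proper algebraic subset \cite[Section 7.6]{BCR}.

We shall deal with knots, singular knots and braids given by rational functions. If the degrees are bounded, there are finitely many isotopy types, each defined by a semialgebraic condition on the coefficients. So types make sense over $L_\alpha$ and are locally constant in $\alpha$. By the Tarski--Seidenberg principle, assertions about them at a single ordering may be checked as if $L_\alpha=\R$.

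\begin{lemma}\label{small}
Let $\Phi(\delta)$ be a semialgebraic condition with parameters in $L$. Suppose that in each $L_\alpha$ it holds for all sufficiently small $\delta>0$. Then some $\delta\in L$ is positive and satisfies $\Phi$ at all orderings.
\end{lemma}
\begin{proof}
As $L_\alpha$ is algebraic over $L$, there is $\delta_\alpha\in L^*$ such that $\Phi$ holds on $(0,\delta_\alpha^2]$ in $L_\alpha$. This remains true in a neighbourhood of $\alpha$. Choose a finite cover by such neighbourhoods and put $\delta=(\sum\delta_\alpha^{-2})^{-1}$.
\end{proof}

For $w\in L^n$, the points $w+\delta x$ with $x\in\R^n$, $\|x\|<1$, are Zariski dense in $\overline L^{\,n}$. Hence $w$ may be moved off any proper algebraic subset of $\overline L^{\,n}$ by a perturbation which is small at all orderings at once. We refer to this as {\em general position}.

\medskip

Let $F_0\supset F_1\supset\cdots$ be abelian groups such that
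\begin{equation}\label{two}
2F_k\subset F_{k+1}\quad\mbox{for }k\geq1.
\end{equation}
Denote by $\A_m(L)$ the group of functions $\Sper L\ar F_0$ generated by
$$c\cdot H(f_1,\ldots,f_k),\qquad k\geq0,\quad c\in F_{m+k}.$$
The next lemma is Br\"ocker's theorem, see \cite[Section 6.5]{BCR}.

\begin{lemma}\label{brocker}
If $N\geq1$ and $N\geq{\rm tr.deg}\,L/\R$, then every basic set can be defined by $N$ inequalities. In particular, every locally constant function $\Sper L\ar F_N$ belongs to $\A_0(L)$.\hfill$\Box$
\end{lemma}

For a finite extension $L'/L$ and a function $\varphi$ on $\Sper L'$, put
$$\Tr_{L'/L}\varphi(\alpha)=\sum_{\beta|_L=\alpha}\varphi(\beta).$$
The orderings $\beta$ in this sum correspond to the $L$--embeddings $L'\ar L_\alpha$.

\begin{lemma}\label{transfer}
If $m\geq0$, $\varphi\in\A_{m+1}(L')$ and $f,\theta\in L'^*$, then
$$\Tr_{L'/L}\big(H(f)\cdot\sgn\theta\cdot\varphi\big)\in\A_m(L).$$
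\end{lemma}
\begin{proof}
We have $\sgn\theta=2H(\theta)-1$. So by (\ref{two}) the function in parentheses is a sum of terms $c\,H(f_1,\ldots,f_k)$ with $k\geq1$ and $c\in F_{m+k}$. The function $2^kH(f_1,\ldots,f_k)$ is the signature of the Pfister form $\langle1,f_1\rangle\otimes\cdots\otimes\langle1,f_k\rangle$, and such forms generate additively the $k$th power $I^k$ of the fundamental ideal of the Witt ring. The transfer of quadratic forms defined by the trace induces $\Tr_{L'/L}$ on signatures (Knebusch's formula, see \cite[Chapter 3]{Sch}). By a theorem of Arason \cite{Ar}, it maps $I^kL'$ into $I^kL$. Hence $\Tr_{L'/L}H(f_1,\ldots,f_k)$ is an integer combination of functions $H(g_1,\ldots,g_k)$ with $g_i\in L^*$.
\end{proof}

Let $Q$ be a function on $\{-1,1\}^k$ with values in an abelian group. For $I\subset\{1,\ldots,k\}$ put
$$\Delta_IQ=\sum_{S\subset I}(-1)^{|I\setminus S|}Q(\varepsilon^S),$$
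where $\varepsilon^S_i=1$ exactly for $i\in S$. Write $\Delta Q$ when $I=\{1,\ldots,k\}$. Then
\begin{equation}\label{moebius}
Q(\varepsilon)=\sum_I\Delta_IQ\prod_{i\in I}x_i,\qquad x_i=(1+\varepsilon_i)/2.
\end{equation}
Let $\alpha_\varepsilon$ be the ordering of $\R(t_1,\ldots,t_k)$ in which $t_i$ has sign $\varepsilon_i$ and is infinitesimal over $\R(t_1,\ldots,t_{i-1})$. At these orderings each $f\neq0$ has the sign of a fixed monomial, so $H(f)=\frac12\big(1\pm\prod_{i\in S}(2x_i-1)\big)$ for some $S$. Here the coefficient of a monomial of degree $r\geq1$ is divisible by $2^{r-1}$. Multiplying such expressions and using $x_i^2=x_i$, we obtain:

\begin{lemma}\label{fan}
If $Q(\varepsilon)=H(f_1,\ldots,f_j)(\alpha_\varepsilon)$ and $|I|\geq j$, then $2^{|I|-j}$ divides $\Delta_IQ$. If $Q(\varepsilon)$ is the sign of $f$ at $\alpha_\varepsilon$, then $2^{|I|}$ divides $\Delta_IQ$.\hfill$\Box$
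\end{lemma}

\section{A filtration of the group of knots}\label{sec:knots}

A {\em singular knot} is an immersed oriented circle whose only multiple points are double points with independent tangents. Resolving each double point by the rule $K_\times=K_+-K_-$, we regard it as an element of $\Z\K$. Let $V_m$ be the subgroup generated by singular knots with $m$ double points. An invariant, extended linearly to $\Z\K$, is a {\em Vassiliev invariant of order at most $m$} if it vanishes on $V_{m+1}$. Modulo $V_{m+1}$, a singular knot with $m$ double points depends only on its chord diagram. The group $V_1$ is generated by all differences of two knots.

A {\em pure braid} with base points $a_1<\cdots<a_{2n}$ is a system of smooth loops $\xi_a:\R\cup\{\infty\}\ar\R^2$, one for each base point $a$, such that $\xi_a(\infty)=(a,0)$ and the points $\xi_a(u)$ are distinct for every $u$. Its strands are the graphs of the $\xi_a$, with $u$ as the height. In a {\em singular} pure braid we allow double points with independent tangents. Let $P_{2n}$ be the pure braid group, and $P_{2n}=\Gamma_1\supset\Gamma_2\supset\cdots$ its lower central series.

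To form the {\em closure} $\widehat b$ of a pure braid $b$, join the strands $(1,2),(3,4),\ldots$ at the bottom and $(2,3),(4,5),\ldots$ at the top. Then join the strands $1$ and $2n$ above everything else, and orient the first strand downwards. After adding a trivial strand on the right, this is the short-circuit closure of \cite{MS}. Placing two braids side by side gives the connected sum of their closures.

\begin{prop}\label{braids}
\begin{itemize}
\item[(a)] For a singular knot with $m\geq0$ double points there are pure braids $b_1,\ldots,b_m,b$ such that the resolution which is positive exactly at the points $i\in S$ is the closure of $(\prod_{i\in S}b_i)\,b$.
\item[(b)] The classes of knots under the relation $K-K'\in V_N$ form an abelian group $G_N$ under connected sum.
\item[(c)] If $K-\widehat b\in V_N$ then, after adding trivial strands on the right of $b$, there is $q\in\Gamma_N$ such that $K=\widehat{bq}$.
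\end{itemize}
\end{prop}
\begin{proof}
Part (b) is Gusarov's theorem \cite{Gu}, see \cite[Theorems 0.2 and 1.41]{St2}.

Suppose that the plat closure of a braid $y$ is an oriented knot. By permuting and turning over the upper and the lower arcs of the plat, we may prescribe the order in which the knot visits the ends of the strands. So there are braids $y',y''$ such that, for every pure braid $q$, the plat closure of $qy$ is the closure of the pure braid $y'qyy''$.

To get (a), put the singular knot in plat position, and let $y$ be the resolution with all signs negative. The other resolutions are obtained by inserting full twists of adjacent strands, and these may be moved to the front by conjugation.

In (c), by \cite[Theorem 0.2]{St2} the two knots are the usual closures of two braids differing by an element of $\Gamma_N$. Writing the usual closure as a plat, we get $\widehat b=\widehat x$ and $K=\widehat{x'}$ with $x'\equiv x$ modulo $\Gamma_N$. By \cite[Theorem 2]{MS}, the fibres of the closure map $\bigcup P_{2n}\ar\K$ are the double cosets of a pair of subgroups. Thus $b=z x z'$ with $z,z'$ in these subgroups, and $K$ is the closure of $zx'z'\equiv b$.
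\end{proof}

We now choose one singular knot for each labelled chord diagram. The construction is close to the clasp diagrams of Mostovoy and Polyak \cite{MPo}, but it is given by a rational formula. Take a pair of base points with midpoint $c$, an integer {\em level} $i\geq1$, and $h\in\R$. For each point $a=c+\sigma$ of the pair put
\begin{equation}\label{clasp}
\xi_a(u)=\left(c+\sigma\,\frac{u^2-h}{1+u^2},\ \ \frac1{1+u^2}\Big(i+\frac{\sigma}{1+\sigma^2}\cdot\frac{u}{1+u^2}\Big)\right).
\end{equation}
The last parenthesis differs from $i$ by at most $1/4$. So these two strands meet neither a pair of another level nor a constant strand. Their difference is
$$2\sigma\left(\frac{u^2-h}{1+u^2},\ \frac{u}{(1+\sigma^2)(1+u^2)^2}\right).$$
If $h<0$ they are not twisted. If $h>0$ they make one full twist. If $h=0$ they have a double point at $u=0$, and the two signs of $h$ give its two resolutions.

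Let $D$ be a word in which each of the letters $1,\ldots,m$ occurs twice. Label $2m$ base points from left to right by the letters of $D$. To the pair labelled $i$ apply (\ref{clasp}) with level $i$ and $h=h_i$. The type of this braid $B(D,h)$ depends only on $D$ and on the signs of the $h_i$. Let
$$J(D)\in V_m$$
be the element defined by the closure of the singular braid $B(D,0)$. Its chord diagram is $D$.

\begin{lemma}\label{oneterm}
If two equal letters are adjacent in $D$, then $J(D)=0$.
\end{lemma}
\begin{proof}
Replace the first factor in the second coordinate of (\ref{clasp}) by a positive function which tends to $0$ at infinity and equals $1$ on a long interval. This does not change the type of the braid. So, for non-zero $h_j$, the braid $B(D,h)$ is obtained by raising each pair vertically to its level, making the twists in disjoint horizontal strips, and lowering the pairs.

If the letters $i$ are adjacent, then no other point lies above or below the segment joining this pair during the vertical motions. Hence its twist may be moved to either end of the braid, where it becomes a twist of two adjacent strands. At one of the ends these strands are joined, so the closure does not depend on the sign of $h_i$.
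\end{proof}

In the free associative ring on the letters $1,\ldots,m$ put $[Y,Z]=YZ-ZY$. A {\em commutator} is a letter or a bracket of two commutators. A {\em diagram of order} $m\geq1$ is a formal product $X=X_1\cdots X_l$ of commutators in which each letter occurs twice. Expanding $X$ into words, we define $J(X)\in V_m$ by linearity. Put
$$e(X)=m+(\mbox{the number of brackets in }X)=3m-l.$$
Draw the $X_j$ as binary trees planted on a line, and glue the leaves carrying equal letters. The result is a Jacobi diagram with $l$ legs and $e(X)$ edges, and the expansion of a bracket is the STU relation \cite[Chapter 5]{CDM}.

\medskip

Set $F_0=\Z\K$. For $k\geq1$, let $F_k$ be the subgroup generated by
\begin{equation}\label{filtration}
2^jV_m\quad(m\geq1,\ j+m\geq k)\qquad\mbox{and}\qquad 2^jJ(X)\quad(j+e(X)\geq k),
\end{equation}
where $j\geq0$. Then $F_1=V_1$ and (\ref{two}) holds. From now on $\A_m(L)$ refers to this filtration. Since $V_1/V_k$ is finitely generated and $F_k\supset V_k+2^{k-1}V_1$, the quotient $V_1/F_k$ is a finite $2$--group.

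\section{Knots and braids over a field}\label{sec:field}

Let $\OO_L\subset L(s)$ be the ring of functions which have no pole in $L_\alpha\cup\{\infty\}$ for any $\alpha$. We identify the circle with the projective line. The polynomial functions on the circle are then the fractions $A(s)/(1+s^2)^r$ with $\deg A\leq2r$.

A {\em long curve} over $L$ is a mapping $\gamma(s)=(s,0,0)+\rho(s)$ with $\rho\in\OO_L^3$. Its first coordinate increases for large $|s|$. So if $\gamma$ is an embedding at $\alpha$, we obtain a knot type $[\gamma](\alpha)$ by closing it through infinity, and the same applies to singular knots. We call $\gamma$ a {\em long knot} if it is an embedding at every ordering. A {\em polynomial knot} over $L$ is a polynomial mapping of the circle which is an embedding at every ordering.

\begin{prop}\label{long}
Long knots and polynomial knots over $L$ define the same functions $\Sper L\ar\K$.
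\end{prop}
\begin{proof}
The involution $\iota(x,y,z)=(x,y,-z)/(x^2+y^2+z^2)$ of $S^3$ preserves orientation. Let $g$ be a polynomial knot. After a translation and a transformation from $SL_3(L)$ we have $g(s)=(1/s,0,0)+O(1/s^2)$ at $s=\infty$. Then $\iota\circ g$ is a long knot of the same types.

Conversely, translate a long knot in the direction $y$ so that it misses the origin at all orderings, and apply $\iota$. We get an embedding $(x,y,z)\in\OO_L^3$ of the circle. We make its coordinates polynomial one at a time by interpolation, as in \cite{Sh}.

Add to $x$ and $y$ small polynomial terms in general position. Then, away from the poles, the plane curve $(x,y)$ is immersed and has finitely many double points over $\overline L$. Indeed, a critical point and a double point both impose two independent linear conditions on these terms. The parameters of the double points form a finite Galois invariant set. By the Chinese remainder theorem, some polynomial function $\tilde z$ over $L$ agrees with $z$ on this set. The linear homotopy from $z$ to $\tilde z$ is an isotopy at every ordering. Now repeat this for $y$ and for $x$. A coordinate which is already polynomial stays polynomial.
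\end{proof}

Let $p\in L[s]$ be monic and separable of degree $2n$, and assume that $p$ splits in some $L_\alpha$. Consider a finite sum
\begin{equation}\label{beta}
\beta(s,u)=\sum_jA_j(s)\varphi_j(u),\qquad A_j\in(L[s]/(p))^2,\quad\varphi_j\in\OO_L,\quad\varphi_j(\infty)=0.
\end{equation}
At an ordering where $p$ splits, it defines loops $\xi_a(u)=(a,0)+\beta(a,u)$ indexed by the roots of $p$.

\begin{prop}\label{closure}
Suppose that, whenever $p$ splits at $\alpha$, these loops form a singular pure braid whose double points, if any, lie at $u=0$. Then there is a long curve over $L$ which at each such ordering is a singular knot isotopic to the closure of this braid. Its double points are the pairs of roots whose strands meet.
\end{prop}
\begin{proof}
Since $p$ is prime to $1+s^2$, we may lift the $A_j$ to $\OO_L^2$. Put $T=p/(1+s^2)^n$ and
$$\gamma(s)=\big((s,0)+\beta(s,T(s)/\delta),\ T(s)\big).$$
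This is a long curve. By Lemma~\ref{small}, it is enough to check the assertion over $\R$ for small $\delta>0$.

For small $c>0$, the set $|T|\leq2c$ consists of $2n$ intervals. We parametrize them by $z\mapsto s_a(z)$, where $T(s_a(z))=z$ and $s_a(0)=a$. Over such an interval $\gamma$ is the graph of
$$z\mapsto(s_a(z),0)+\beta(s_a(z),z/\delta).$$
This function differs from $\xi_a(z/\delta)$ by at most $C|z|$, with $C$ independent of $c$ and $\delta$. There is $\mu>0$ such that $|\xi_a(u)-\xi_{a'}(u)|\geq\mu\min(1,|u|)$ for $a\neq a'$. Fix $c<\mu/(8C)$ and take $\delta<\mu/(4C)$. Then
$$2C|z|\leq{\textstyle\frac12}\mu\min(1,|z|/\delta)\quad\mbox{for }|z|\leq2c.$$
So the linear homotopy to the graphs of $\xi_a(z/\delta)$ creates no new double points, and preserves the old ones and the independence of their tangents. For small $\delta$, the part of $\gamma$ in the slab $|z|\leq2c$ is therefore a copy of the braid.

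On the set $|T|\geq c$, the function $\beta(s,T(s)/\delta)$ and its derivative tend uniformly to zero with $\delta$. So there $\gamma$ is $C^1$--close to the plane curve $(s,0,T(s))$, whose arcs join the strands as in the definition of the closure.
\end{proof}

Suppose now that all the roots of $p$ lie in $L$, and that (\ref{beta}) defines a braid without double points at every ordering. Then we speak of a {\em braid over $L$}. Numbering the strands from left to right, we obtain from it a function $\Sper L\ar P_{2n}$.

\begin{lemma}\label{switch}
Fix distinct base points $a_1,\ldots,a_{2n}\in L$.
\begin{itemize}
\item[(a)] The functions defined by braids over $L$ form a group.
\item[(b)] Let $b\in P_{2n}$ and $f\in L^*$, and choose an order of the base points. There is a braid over $L$ which is trivial wherever $f<0$, and equals $b$ wherever $f>0$ and the base points lie in the chosen order.
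\end{itemize}
\end{lemma}
\begin{proof}
The inverse is obtained by changing the sign of $u$. The product is given by
$$\beta_1(s,(u+1)/\delta)+\beta_2(s,(u-1)/\delta)$$
with $\delta$ as in Lemma~\ref{small}, because the second term is uniformly small for $u\leq0$ and the first one for $u\geq0$.

By (a), it is enough to prove (b) for the standard generators of $P_{2n}$, which are the full twists of two points along an arc in the upper half-plane. Apply (\ref{clasp}) to these two points with $h=f$, and keep the other strands constant. This gives the generator or its inverse.
\end{proof}

\section{Families of singular knots}\label{sec:singular}

A {\em system of $m$ chords} over $L$ is a sequence of monic quadratic polynomials $p_1,\ldots,p_m\in L[s]$ whose product $p$ is separable. If $p$ splits at $\alpha$, we label the roots of $p_i$ by $i$ and read a word $D_\alpha$ from left to right.

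\begin{lemma}\label{words}
Let $m\geq1$. The function equal to $J(D_\alpha)$ where $p$ splits, and to $0$ elsewhere, belongs to $\A_m(L)$.
\end{lemma}
\begin{proof}
We prove a more general assertion. Suppose that we are given:
\begin{itemize}
\item a set $I\subset\{1,\ldots,m\}$ and monic quadratic polynomials $p_i$ for $i\in I$;
\item points $a_1,\ldots,a_l\in L$ such that $\prod(s-a_j)\prod_{i\in I}p_i$ is separable;
\item commutators $X_1,\ldots,X_l$ and a product of commutators $Y$, which together contain twice each letter outside $I$, and no letter of $I$.
\end{itemize}
Let $r$ be the total number of brackets. If all the $p_i$ split at $\alpha$, place the letter $i$ at the roots of $p_i$ and place $X_j$ at $a_j$. Multiply them from left to right, append $Y$, and let $\Phi(\alpha)$ be the value of $J$ on this diagram. Otherwise put $\Phi(\alpha)=0$. We claim that
$$\Phi\in\A_{m+r}(L).$$
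We use induction on the number $l+2|I|$ of points, for all fields at once. If there are no points, then $\Phi=J(Y)\in F_{m+r}$.

Let $I=\emptyset$ and $l>0$. Moving $X_l$ from the far right to its place, we get
$$\Phi=\Phi'+\sum_{j<l}H(a_j-a_l)\,\Phi_j.$$
In $\Phi'$ the point $a_l$ is removed and $Y$ is replaced by $X_lY$. In $\Phi_j$ the point $a_l$ is removed and $X_j$ is replaced by $[X_l,X_j]$. By induction $\Phi'\in\A_{m+r}(L)$ and $\Phi_j\in\A_{m+r+1}(L)$, which gives the claim.

Now let $i\in I$, and put $q=\prod(s-a_j)\prod_{k\in I\setminus\{i\}}p_k$. Choose a monic quadratic $p^0\in\R[s]$ without real roots, and put $p^t=(1-t)p^0+tp_i$. Such $p^0$ are Zariski dense. So we may assume that for the roots $a\in\overline L$ of $q$ the numbers $p^0(a)/p_i(a)$ are distinct and different from $0$ and $1$, and that $(p^0/p_i)'(a)\neq0$. Then $p^t(a)=0$ for exactly one $t=t_a\in L(a)$, and $t_a\neq0,1$. The second root $a^*\in L(a)$ of $p^{t_a}$ is not a root of $q$.

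Fix an ordering at which $q$ splits, replace $p_i$ by $p^t$, and let $t$ run from $0$ to $1$. The initial value of $\Phi$ is $0$. When a pair of real roots of $p^t$ appears or disappears, they are adjacent, so by Lemma~\ref{oneterm} the value does not change. At $t=t_a$ a simple root of $p^t$ passes through $a$ with a velocity $\theta_a\in L(a)^*$. If $X$ is the commutator or letter placed at $a$, the value jumps by $\sgn\theta_a\cdot\Phi_a$, where $\Phi_a$ has $[X,i]$ at $a$ and the letter $i$ at $a^*$.

The function $\Phi_a$ is of the type considered, over the field $L(a)$. We remove $i$ from $I$. If $a$ is a root of $p_k$, we also remove $k$, and place this letter at the other root of $p_k$, which lies in $L(a)$. There is one point less and one bracket more, so $\Phi_a\in\A_{m+r+1}(L(a))$. Taking one root $a$ of each irreducible factor of $q$, we obtain
$$\Phi=\sum_a\Tr_{L(a)/L}\big(H(t_a(1-t_a))\cdot\sgn\theta_a\cdot\Phi_a\big).$$
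This also holds where $q$ does not split, since both sides vanish there. Lemma~\ref{transfer} ends the proof.
\end{proof}

A {\em singular knot over $L$} with chords $p_1,\ldots,p_m$ is a long curve $\gamma$ which, at each ordering where $p$ splits, is a singular knot whose double points are exactly the pairs of roots of the $p_i$. Let $[\gamma](\alpha)\in V_m$ be the corresponding element. At the other orderings we require nothing and put $[\gamma](\alpha)=0$. For $m=0$ these are the long knots.

\begin{lemma}\label{homotopy}
If $\gamma_0,\gamma_1$ are singular knots over $L$ with the same $m$ chords, then $[\gamma_1]-[\gamma_0]$ is a finite sum of functions
$$\Tr_{L'/L}\big(H(f)\cdot\sgn\theta\cdot[\gamma]\big),$$
where $L'/L$ is finite, $f,\theta\in L'^*$, and $\gamma$ is a singular knot over $L'$ with $m+1$ chords.
\end{lemma}
\begin{proof}
We may assume that $p$ splits at some ordering. Choose a common denominator $q$ of $\gamma_0,\gamma_1$, of large degree and without roots in any $L_\alpha$. Let $W$ be the affine space of curves $(s,0,0)+A/q$, $\deg A\leq\deg q$, which take equal values at the two roots of each $p_i$. It is defined over $L$ and contains $\gamma_0,\gamma_1$.

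We count dimensions over $\overline L$, considering only parameters which are not roots of $q$. Apart from the equalities defining $W$, the values and the derivatives at any $2m+4$ parameters may be prescribed independently. The table gives the number of conditions minus the number of free parameters for each degeneration.
\begin{center}
\begin{tabular}{ll}
a zero of the derivative & $3-1$\\
dependent tangents at a chord & $2$\\
a triple point containing a chord & $3-1$\\
any other triple point & $6-3$\\
a new double point with dependent tangents & $5-2$\\
two new double points & $6-4$
\end{tabular}
\end{center}
So these curves lie in an algebraic subset of codimension at least $2$. The curves with a new double point lie in a proper algebraic subset.

At an ordering where $p$ splits, a small perturbation inside $W$ preserves the type of a singular knot with $m$ double points. By general position we may therefore assume that the line $\gamma_t=(1-t)\gamma_0+t\gamma_1$ misses the first subset, and meets the second one at finitely many $t$, all different from $0,1$. If $\gamma_t$ has a new double point $\{s_1,s_2\}$, put
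$$\theta=\det\big(\gamma_t'(s_1),\ \gamma_t'(s_2),\ \dot\gamma(s_1)-\dot\gamma(s_2)\big),\qquad\dot\gamma=\gamma_1-\gamma_0.$$
For given $t,\gamma_t,s_1,s_2$, the equation $\theta=0$ is one more non-trivial condition on $\dot\gamma$. So we may also assume that $\theta\neq0$.

The pair $\{s_1,s_2\}$ is determined by $t$, and $\theta$ is symmetric in $s_1,s_2$. Hence $\theta$ and $p_{m+1}=(s-s_1)(s-s_2)$ are defined over $L'=L(t)$, and $\gamma_t$ is a singular knot over $L'$ with $m+1$ chords.

Fix an ordering at which $p$ splits, and let $t$ run from $0$ to $1$. The type of $\gamma_t$ changes only at those of the above values for which $s_1,s_2\in L_\alpha$. There a crossing is changed, and the jump is $\pm\sgn\theta\cdot[\gamma_t]$ with a universal sign, which we absorb in $\theta$. Summing over the Galois orbits of the values $t$, with $f=t(1-t)$, we get the required formula. Where $p$ does not split, both sides vanish.
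\end{proof}

\begin{prop}\label{necessary}
If $\gamma$ is a long knot over $L$, then $[\gamma]\in\A_0(L)$.
\end{prop}
\begin{proof}
Take $N$ as in Lemma~\ref{brocker}. Let $\mathcal C(L)$ be the group of locally constant functions with values in $F_N$. We show by descending induction on $m$, for $L$ and all its finite extensions, that a singular knot $\gamma$ with $m$ chords satisfies
$$[\gamma]\in\A_m(L)+\mathcal C(L).$$
For $m\geq N$ this holds because $V_m\subset F_N$.

Let $m<N$. We may assume that $p$ splits at some ordering. If $m=0$, let $\gamma_0$ be the straight line. If $m>0$, consider (\ref{clasp}) for the roots of $p_i$, with level $i$ and $h=0$. Here $c$ and $\sigma^2$ belong to $L$, we have $1+\sigma^2\neq0$, and $\sigma=s-c$ in $L[s]/(p_i)$. So these formulas together have the form (\ref{beta}). Proposition~\ref{closure} gives a singular knot $\gamma_0$ with the same chords as $\gamma$, such that $[\gamma_0](\alpha)=J(D_\alpha)$ wherever $p$ splits. In both cases $[\gamma_0]\in\A_m(L)$, for $m>0$ by Lemma~\ref{words}.

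The operations appearing in Lemma~\ref{homotopy} map $\mathcal C(L')$ into $\mathcal C(L)$. So the inductive hypothesis and Lemma~\ref{transfer} give $[\gamma]-[\gamma_0]\in\A_m(L)+\mathcal C(L)$, which completes the induction. Finally, $\mathcal C(L)\subset\A_0(L)$ by Lemma~\ref{brocker}.
\end{proof}

\section{Families of knots with prescribed types}\label{sec:realization}

Let $\RR(L)$ be the set of functions $\Sper L\ar\K$ which are closures of braids over $L$. By Propositions~\ref{closure} and~\ref{long}, each of them is the type of a polynomial knot. The set $\RR(L)$ is closed under connected sum, since by Lemma~\ref{small} one braid may be translated far to the right of another. By Proposition~\ref{braids}(a) and Lemma~\ref{switch} with real base points, it contains the function equal to a given knot where $f>0$ and to the unknot where $f<0$.

\begin{lemma}\label{cube}
Let $c\in\Z\K$ be either a singular knot with $k\geq1$ double points, or $J(X)$ with $e(X)=k$. There is $Q:\{-1,1\}^k\ar\K$ such that $\Delta Q=c$ and
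$$Q(\sgn f_1,\ldots,\sgn f_k)\in\RR(L)$$
for every $L$ and all $f_1,\ldots,f_k\in L^*$.
\end{lemma}
\begin{proof}
In the first case let $Q(\varepsilon)$ be the resolution with signs $\varepsilon$. Write it as in Proposition~\ref{braids}(a). Apply Lemma~\ref{switch}, with real base points, to the pairs $(b_i,f_i)$ and $(b,1)$, and take the product.

Let $X$ be a diagram of order $m$, so that it has $k-m$ brackets. To each bracket $[Y,Z]$ assign one of the last $k-m$ signs. Replace the bracket by $YZ$ if this sign is positive, and by $ZY$ otherwise. We get a word $D$. Let $Q(\varepsilon)$ be the resolution of the closure of $B(D,0)$ with signs $\varepsilon_1,\ldots,\varepsilon_m$. Then $\Delta Q=J(X)$.

We assign points of $L$ to the letters of $X$ recursively, starting with the point $0$ for a single letter. Suppose that this is done for $Y$ and $Z$, and that $f_j$ belongs to $[Y,Z]$. Let $M$ be $1$ plus the sum of the squares of all their points, and translate the points of $Z$ by $M(f_j+1/f_j)$. They now lie to the right of the points of $Y$ where $f_j>0$, and to the left where $f_j<0$. A product $YZ$ is treated in the same way with $1$ in place of $f_j$. At each ordering the resulting $2m$ points spell the required word $D$.

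Let $p$ be the monic polynomial with these roots, and let $a_i,a_i'$ be the points of the letter $i$. In the closure, the direction of the strand at $a$ is $\sgn p'(a)$. Apply (\ref{clasp}) to $a_i,a_i'$ with level $i$ and $h_i=\pm p'(a_i)p'(a_i')f_i$. With the right universal sign, the $i$th double point is resolved positively exactly where $f_i>0$.
\end{proof}

\begin{prop}\label{sufficient}
If a function $\kappa:\Sper L\ar\K$ belongs to $\A_0(L)$, then it belongs to $\RR(L)$.
\end{prop}
\begin{proof}
{\em Step 1. The group $\A_0(L)$ lies in the $\Z$--span of $\RR(L)$.} Constant functions lie in this span. Consider a generator $2^jc\,H(f_1,\ldots,f_r)$, where $c$ and $k$ are as in Lemma~\ref{cube} and $j+k\geq r$. If $r>k$, apply $r-k$ times the identity
\begin{equation}\label{half}
2H(f,f')=H(f)+H(f')-H(-ff').
\end{equation}
If $r<k$, add inequalities $1>0$. So it is enough to treat $c\,H(f_1,\ldots,f_k)$. We have
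$$c\,H(f_1,\ldots,f_k)=\sum_{S\subset\{1,\ldots,k\}}(-1)^{k-|S|}Q(\sgn f_1^S,\ldots,\sgn f_k^S),$$
where $f_i^S=f_i$ for $i\in S$ and $f_i^S=-1$ otherwise. Indeed, the sum equals $\Delta Q$ where all the $f_i$ are positive, and elsewhere its terms cancel in pairs.

\medskip

Take $N$ as in Lemma~\ref{brocker}, and let $\pi:\Z\K\ar G_N$ be the homomorphism sending a knot to its class.

\medskip

{\em Step 2. The set $\pi\RR(L)$ is a group.} It is closed under addition and contains all the functions $x\,H(f)$ with $x\in G_N$. Let $\varphi\in\pi\RR(L)$ depend on the signs of $r\geq1$ elements. By (\ref{half}), $-2^r\varphi$ is a sum of functions $x\,H(f)$. Hence $-\varphi=(2^r-1)\varphi-2^r\varphi$ belongs to $\pi\RR(L)$.

\medskip

{\em Step 3.} By the first two steps there is a braid $b$ over $L$ such that $\pi\kappa=\pi\widehat b$. This means that $\kappa(\alpha)-\widehat b(\alpha)\in V_N$ for all $\alpha$. Partition $\Sper L$ into finitely many basic sets $C$ on which $\kappa$, $b$ and the order of the base points are constant. Add enough trivial strands far on the right. By Proposition~\ref{braids}(c), for each $C$ there is $q_C\in\Gamma_N$ such that $\kappa=\widehat{bq_C}$ on $C$. It remains to find a braid over $L$ which equals $q_C$ on $C$ and is trivial elsewhere, for then we multiply $b$ by all these braids.

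We use the commutator construction of \cite{St1}. By Lemma~\ref{brocker}, we may write $C=\{f_1>0,\ldots,f_N>0\}$. The group $\Gamma_N$ is generated by the iterated group commutators of $N$ elements, so we may assume that $q_C$ is the iterated commutator of $q_1,\ldots,q_N$. Lemma~\ref{switch} gives braids over $L$ which equal $q_i$ on $C$ and are trivial where $f_i<0$. Their iterated commutator equals $q_C$ on $C$. Outside $C$ one of its entries is trivial, and so it is trivial too.
\end{proof}

Let $L$ be the function field of $\Lambda$. Multiplying a polynomial knot over $L$ by the square of a common denominator, we obtain a polynomial mapping on $\R^2\times\Lambda$ with the same generic types. So Propositions~\ref{long}, \ref{closure}, \ref{necessary} and~\ref{sufficient} yield:

\begin{theorem}\label{families}
Let $\Lambda$ be an irreducible real algebraic set and let $\kappa:\Lambda\ar\K$ be a function. The following are equivalent:
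\begin{itemize}
\item[(a)] there is a polynomial mapping $g:\R^2\times\Lambda\ar\R^3$ such that generically $g_\lambda|S^1$ is an embedding of type $\kappa(\lambda)$;
\item[(b)] $\kappa$ is generically equal to a finite sum of functions $c\cdot{\bf 1}_{\{f_1>0,\ldots,f_k>0\}}$, where $k\geq0$, $c\in F_k$, and the $f_i$ are polynomials on $\Lambda$.\hfill$\Box$
\end{itemize}
\end{theorem}

We call such a function {\em realizable}. Let $\kappa$ be semialgebraically constructible and let $d=\dim\Lambda\geq1$. By Lemma~\ref{brocker}, realizability depends only on the image of $\kappa-\mbox{unknot}$ in the finite $2$--group $V_1/F_d$. This image is a Vassiliev invariant of order less than $d$.

\begin{cor}\label{orthants}
Let $Q:\{-1,1\}^k\ar\K$. The function $Q(\sgn t_1,\ldots,\sgn t_k)$ on $\R^k$ is realizable if and only if $\Delta_IQ\in F_{|I|}$ for every $I$.
\end{cor}
\begin{proof}
The condition is sufficient by (\ref{moebius}). To see that it is necessary, evaluate the sum in (b) at the orderings $\alpha_\varepsilon$, and use Lemma~\ref{fan} and (\ref{two}).
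\end{proof}

\section{Algebraically constructible invariants of knots}\label{sec:invariants}

\begin{theorem}\label{invariants}
An invariant $v:\K\ar\Z$ is algebraically constructible if and only if
\begin{itemize}
\item[(i)] $v(V_m)\subset2^m\Z$ for every $m$, and
\item[(ii)] $2^{e(X)}$ divides $v(J(X))$ for every diagram $X$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $v$ is algebraically constructible, and take $c$, $k$, $Q$ as in Lemma~\ref{cube}. The function $Q(\sgn t_1,\ldots,\sgn t_k)$ on $\R^k$ is realizable, so its composition with $v$ is generically a sum of signs of polynomials. By Lemma~\ref{fan}, $2^k$ divides $\Delta(v\circ Q)=v(c)$. This gives (i) and (ii).

Conversely, (i) and (ii) mean that $v(F_k)\subset2^k\Z$ for all $k$. Let $g$ be a polynomial mapping, and assume first that $\Lambda$ is irreducible, with function field $L$. Among the polynomial mappings of the circle of a fixed large degree, those having a double point or a critical point over $\overline L$ lie in a proper algebraic subset. So by general position there is a polynomial knot over $L$ which has the same type as $g$ at each ordering where $g$ is an embedding. By Theorem~\ref{families}, on $U(g)\setminus Z$ the function $v([g_\lambda])$ is a sum of terms
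$$2^{-k}v(c)\,(1+\sgn f_1)\cdots(1+\sgn f_k),\qquad c\in F_k,$$
for some proper algebraic subset $Z$. The coefficients are integers, so this is a sum of signs of polynomials.

By induction on the dimension, an arbitrary $\Lambda$ is a finite disjoint union of differences of algebraic sets, on each of which we have such a formula. The characteristic function of $\{f=0,\ f'\neq0\}$ is $(1-\sgn f^2)\sgn f'^2$. So these formulas combine into one sum of signs of polynomials, valid on the whole of $U(g)$.
\end{proof}

\begin{cor}\label{vassiliev}
Let $v:\K\ar\Z$ be a Vassiliev invariant of order at most $m$, where $m\geq2$. Then $2^{3m-2}v$ is algebraically constructible. If $v$ does not depend on the orientation of the knot, then so is $8^{m-1}v$. For each $m\geq2$ there is such an invariant $v_m$ for which $nv_m$ is algebraically constructible only when $8^{m-1}$ divides $n$.
\end{cor}
\begin{proof}
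Condition (i) holds since $m\leq3m-3$. A diagram of order less than $m$ has at most $3m-4$ edges, and $v\circ J$ vanishes in orders greater than $m$. In order $m$, the function $w=v\circ J$ depends only on the chord diagram, so it is invariant under cyclic permutations of a word. Hence $w(X)=0$ if $X$ has one factor. Otherwise $e(X)\leq3m-2$, which proves the first assertion.

For the second one we must show that $w(X)$ is even if $X$ has two factors. We may write $X=X_1[Y,Z]$. Now $w$ is also invariant under reversal of words. Reversal multiplies a commutator with $r$ brackets by $(-1)^r$, and $X_1,Y,Z$ have together $2m-3$ brackets. So $w(X_1YZ)=-w(ZYX_1)=-w(X_1ZY)$, and $w(X)=2w(X_1YZ)$.

For the last assertion take the lowest coefficient of the HOMFLY polynomial in the variable $z$. After normalization it is a link invariant $R\in\Z[[x]]$, unchanged by reversing all orientations, equal to $1$ on trivial links, and such that
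$$R_+-R_-=\begin{cases}x(R_0-R_-)&\mbox{at a crossing of a component with itself,}\\ -xR_-&\mbox{at a crossing of two components.}\end{cases}$$
Here the index $0$ denotes the smoothing. Let $v_m$ be the coefficient of $x^m$. Since $R\equiv1$ modulo $x$, applying these relations $m$ times shows that $v_m$ has order at most $m$, and that
$$v_m(J(D))=\sum_S(-1)^{m-|S|},$$
where $S$ runs over the sets of pairwise non-crossing chords of $D$.

Suppose that every letter of a diagram $X$ occurs inside some bracket. Erasing any letter then turns the expansion of $X$ into zero, so only the full set $S$ contributes. Thus $v_m(J(X))$ is the signed number of non-crossing words in the expansion of $X$.

Put $X^{(2)}=[1,2]\cdot2\cdot1$, for which this number is $1$. If $X^{(m-1)}=Y\cdot Z\cdot 1$, put
$$X^{(m)}=[Y,m]\cdot[m,Z]\cdot1=(YmmZ-YmZm-mYmZ+mYZm)\cdot1,$$
where the last factor is the letter $1$. In each of the last three terms the chord $m$ separates one of the three factors of $X^{(m-1)}$ from the other two, with which it shares a letter. So these terms contain no non-crossing words. By induction $v_m(J(X^{(m)}))=1$, while $e(X^{(m)})=3m-3$.
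\end{proof}

In particular, if $c_2$ is the coefficient of $z^2$ in the Conway polynomial $\nabla(z)$, then $8c_2$ is algebraically constructible. Recall that $c_2$ modulo $2$ is the Arf invariant.

\begin{cor}\label{low}
Let $\Lambda$ be irreducible and let $\kappa:\Lambda\ar\K$ be semialgebraically constructible. If $\dim\Lambda\leq3$, then $\kappa$ is realizable. If $\dim\Lambda=4$, then $\kappa$ is realizable if and only if its Arf invariant is generically a sum modulo $2$ of functions ${\bf 1}_{\{f_1>0,f_2>0,f_3>0\}}$.
\end{cor}
\begin{proof}
Two equal letters of a word $D$ can be brought together by transpositions of neighbours. So by Lemma~\ref{oneterm}, $J(D)$ is a sum of elements $J(X)$ with one bracket. The $J(D)$ generate $V_m$ modulo $V_{m+1}$, and hence $V_m\subset F_{m+1}$ for $m\geq1$. Moreover $V_1=V_2$, since $J(11)=0$. Thus $F_3=V_1$ and $F_4\supset2V_2+V_3$. The invariant $c_2$ identifies $V_2/V_3$ with $\Z$, and $8c_2(F_4)\subset16\Z$. Therefore $F_4$ is the kernel of the Arf invariant on $V_1$. Now apply Theorem~\ref{families} and Lemma~\ref{brocker}.
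\end{proof}

The same description of $F_3$ and $F_4$, together with Corollary~\ref{orthants}, gives the statement on the orthants of $\R^4$ made in the Introduction. In particular, no polynomial family is generically a trefoil on one orthant of $\R^4$ and an unknot on the other fifteen.

Modulo a power of $2$, Vassiliev invariants are characterized by the number of simultaneous inequalities needed to compute them.

\begin{cor}
An invariant $v:\K\ar\Z/2^r$ is a Vassiliev invariant if and only if there is a number $k$ with the following property. For every realizable $\kappa$, on any irreducible $\Lambda$, the function $v\circ\kappa$ is generically a linear combination of functions ${\bf 1}_{\{f_1>0,\ldots,f_k>0\}}$.
\end{cor}
\begin{proof}
If $v$ has order at most $m$, then by (\ref{filtration}) it vanishes on $F_{3m+r}$, and we apply Theorem~\ref{families}. Conversely, by Lemmas~\ref{cube} and~\ref{fan} the property implies that $v$ vanishes on $V_{k+r}$.
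\end{proof}

Let us give two more examples. The invariant $\nabla(8)=\sum8^mc_m$ satisfies (i) and (ii), because each term does. So it is algebraically constructible. It is not a Vassiliev invariant, since its value $65^j$ on the connected sum of $j$ trefoils is not a polynomial in $j$.

Let $T_j$, $j\in\Z$, be the torus knot of type $(2,2j+1)$. The $m$th differences of this sequence lie in $V_m$. If a non-zero multiple of $v$ is algebraically constructible, then (i) and Newton's interpolation formula show that $v(T_{2^r-1})$ tends $2$--adically to $v(T_{-1})$ as $r\to\infty$. Here $T_{-1}$ is the unknot. For $j\geq1$, the genus and the unknotting number of $T_j$ equal $j$, its signature is $-2j$, and its crossing number is $2j+1$. All four vanish on the unknot, so none of them has a non-zero algebraically constructible multiple.

\medskip

\noindent{\em Remark.} One may use small circles instead of the unit circle, as in \cite{KNS}. Suppose that for each $\lambda\in\Lambda$ the mapping $g_\lambda|S^1(r)$ is an embedding for all sufficiently small $r>0$. On each irreducible subset of $\Lambda$, Lemma~\ref{small} provides a rational function which is generically such a radius. So the proof of Theorem~\ref{invariants} shows that, for every $v$ satisfying (i) and (ii), the function $\Lambda\ni\lambda\mapsto v(g_\lambda|S^1(r))$ is algebraically constructible.

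\begin{thebibliography}{99}
\bibitem{AK} D.~Agostini, M.~Kummer, Ulrich sheaves, the arithmetic writhe and algebraic isotopies of space curves, arXiv:2307.07543.
\bibitem{Ar} J.~K.~Arason, Cohomologische Invarianten quadratischer Formen, J. Algebra 36 (1975), 448--491.
\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, {\em Real algebraic geometry}, Springer, 1998.
\bibitem{CDM} S.~Chmutov, S.~Duzhin, J.~Mostovoy, {\em Introduction to Vassiliev knot invariants}, Cambridge University Press, 2012.
\bibitem{Gu} M.~Gusarov, On $n$-equivalence of knots and invariants of finite degree, Adv. Soviet Math. 18 (1994), 173--192.
\bibitem{KNS} I.~Karolkiewicz, A.~Nowel, Z.~Szafraniec, Immersions of spheres and algebraically constructible functions, arXiv preprint, April 2007.
\bibitem{MP} C.~McCrory, A.~Parusi\'nski, Algebraically constructible functions, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 527--552.
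\bibitem{MPo} J.~Mostovoy, M.~Polyak, Encoding knots by clasp diagrams, preprint, 2019.
\bibitem{MS} J.~Mostovoy, T.~Stanford, On a map from pure braids to knots, arXiv:math/9907088.
\bibitem{PS} A.~Parusi\'nski, Z.~Szafraniec, Algebraically constructible functions and signs of polynomials, Manuscripta Math. 93 (1997), 443--456.
\bibitem{Sch} W.~Scharlau, {\em Quadratic and Hermitian forms}, Springer, 1985.
\bibitem{Sh} A.~R.~Shastri, Polynomial representations of knots, T\^ohoku Math. J. 44 (1992), 11--17.
\bibitem{St1} T.~Stanford, Braid commutators and Vassiliev invariants, Pacific J. Math. 174 (1996), 269--276.
\bibitem{St2} T.~Stanford, Vassiliev invariants and knots modulo pure braid subgroups, arXiv:math/9805092.
\bibitem{VG} A.~N.~Varchenko, I.~M.~Gelfand, Heaviside functions of a configuration of hyperplanes, Funct. Anal. Appl. 21 (1987), 255--270.
\bibitem{Va} V.~A.~Vassiliev, Cohomology of knot spaces, Adv. Soviet Math. 1 (1990), 23--69.
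\bibitem{Viro} O.~Viro, Encomplexing the writhe, arXiv:math/0005162.
\end{thebibliography}

\end{document}
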